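\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{Coregularity of Du Val del Pezzo surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\keywords{Del Pezzo surfaces; Coregularity; Complements; Frobenius splitting.}
\subjclass[2020]{Primary 14J26, 14J45; Secondary 14G17, 14E30}

\begin{document}

\begin{abstract}
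We compute the coregularity of every Du Val del Pezzo surface over an algebraically closed field. In positive characteristic this solves a problem of Loginov and Trepalin, and in characteristic zero it corrects their classification for two families. We also prove that, in positive characteristic, such a surface of degree at least two is Frobenius split if and only if it has a $1$-complement of coregularity zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coregularity of a Fano variety measures how degenerate a log Calabi--Yau structure on it can be. It originates in Shokurov's theory of complements \cite{Sho}, and Moraga \cite[Problem 3.3]{Mor} asked for its value on each Gorenstein del Pezzo surface. In characteristic zero, smooth surfaces were treated by Avilov, Loginov and Przyjalkowski \cite{ALP}, and Du Val surfaces by Loginov and Trepalin \cite{LT}. The latter authors left the case of positive characteristic as an open problem \cite[Problem 5.7]{LT}.

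The difficulty is to show that a given surface has positive coregularity, since this concerns all the systems $|-nK_S|$ at once. In characteristic zero, a theorem of Figueroa, Filipazzi, Moraga and Peng \cite[Theorem 4]{FFMP} reduces the question to $n\leq 2$. In this paper we solve the problem by a local argument which does not use that theorem and works in every characteristic. For surfaces, the definition can be phrased as follows.

\begin{defn}\label{def:coreg}
Let $X$ be a projective surface with at most Du Val singularities and $\Delta$ an effective $\Q$-divisor such that $(X,\Delta)$ is log canonical.
\begin{itemize}
\item $\Delta$ has a \emph{corner} at a closed point $P$ if, on a log resolution, two components of coefficient one of the log pullback of $\Delta$ meet over $P$.
\item $\Delta$ is an \emph{$n$-complement} if $n\Delta\in|-nK_X|$, and a \emph{complement} if this holds for some $n\geq1$.
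\item The \emph{coregularity} $\coreg(X)$ is $0$ if some complement has a corner, $2$ if all complements are klt, and $1$ otherwise.
\end{itemize}
\end{defn}

The existence of a corner does not depend on the resolution (see \S\ref{subsec:corner}). Note that a $1$-complement is also a $2$-complement. Our first theorem is the classification.

\begin{thm}\label{thm:main}
Let $S$ be a Du Val del Pezzo surface of degree $d$ over an algebraically closed field of characteristic $p\geq0$. Then $\coreg(S)=1$ in the following cases.
\begin{enumerate}
\item $d=1$, $S$ has no singular point of type $D$, and $|-K_S|$ has no nodal member.
\item $d=2$, $p=3$, and $S\cong\{y^2=f\}\subset\PP(1,1,1,2)$ for a quartic form $f$ in the ideal $(x_0^3,x_1^3,x_2^3)$.
\item $d=2$, $p=2$, $S$ has no singular point of type $A$ or $D$, and $S\cong\{y^2+l^2y=f\}\subset\PP(1,1,1,2)$ for a quartic form $f$ and a linear form $l$, possibly zero.
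\item $d=3$, $p\in\{2,3\}$, and $S\cong\{x_0^3+x_1^2x_2+x_2^2x_3=0\}\subset\PP^3$.
\end{enumerate}
In all other cases $S$ has a $2$-complement with a corner, so that $\coreg(S)=0$.
\end{thm}

Equations for case (1) are given in Corollary \ref{cor:eq}. Cases (2)--(4) have no analogue in characteristic zero, where all surfaces of degree at least two have coregularity zero \cite[Lemma 3.1]{LT}. Cases (2) and (3) include smooth surfaces. The theorem also shows that the conclusion of \cite[Theorem 4]{FFMP} holds for Du Val del Pezzo surfaces in every characteristic.

For $p=0$, our answer differs from \cite[Theorems 1.3--1.5]{LT} in two families. The surfaces whose elliptic fibrations have singular fibres $I_0^*+3II$ or $I_0^*+IV+II$ are listed there as having coregularity one. They have a $D_4$-point, and hence coregularity zero. An explicit complement is given in Example \ref{eg:D4}.

Our second theorem explains the new cases in terms of the Frobenius morphism. Recall that $S$ is \emph{$F$-split} if $\sO_S\to F_*\sO_S$ splits.

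\begin{thm}\label{thm:main2}
Let $S$ be a Du Val del Pezzo surface of degree at least two over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item $S$ is $F$-split if and only if it has a $1$-complement with a corner.
\item If $p>2$, then $S$ is $F$-split if and only if $\coreg(S)=0$.
\end{enumerate}
\end{thm}

Statement (2) fails for $p=2$ by Example \ref{eg:small}. The $F$-splitting of smooth del Pezzo surfaces was studied by Hara \cite{Har}; see also \cite{MW} and the references there. Kawakami and Tanaka \cite{KT} determined the degrees and characteristics in which a Du Val del Pezzo surface can fail to be globally $F$-regular.

Section \ref{sec:pre} collects standard facts. In Section \ref{sec:local} we give local criteria which exclude corners, and in Section \ref{sec:constr} we construct complements with corners from singular points of type $A$ and $D$. Section \ref{sec:one} deals with degree one, and Section \ref{sec:F} relates $1$-complements to $F$-splitting. The two theorems are proved in Section \ref{sec:main}. There we reduce cases (2)--(4) to degree one by blowing up a hypothetical corner.

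\begin{notation}
The ground field $k$ is algebraically closed of characteristic $p\geq0$. We use the following notation throughout.
\begin{itemize}
\item $S$: a Du Val del Pezzo surface, that is, a projective surface with at most Du Val singularities and ample $-K_S$.
\item $d=K_S^2$: the degree of $S$.
\item $\sigma\colon Y\to S$: the minimal resolution.
\item $(\Omega\cdot E)_Q$: the local intersection number at a point $Q$.
\end{itemize}
A singular point of type $A_n$, $D_n$ or $E_n$ is called an $A$-, $D$- or $E$-point. A curve is \emph{nodal} if it is reduced and singular, and all its singular points are nodes. The \emph{coefficient} of a divisor over a pair is its coefficient in the log pullback. An \emph{lc place} is a divisor of coefficient one.
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Corners}\label{subsec:corner}

Consider a simple normal crossing divisor with coefficients at most one. The blow-up of a point gives an lc place exactly when the point lies on two components of coefficient one. It follows that a log canonical pair has a corner at $P$ if and only if it has infinitely many lc places with centre $P$. Thus Definition \ref{def:coreg} is independent of the resolution, and it agrees with the definition by dual complexes in \cite[Definition 2.3]{LT}. Moreover, a pair has a corner at $P$ if and only if its log pullback to a given birational model has a corner at some point over $P$.

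A nodal member $C\in|-K_S|$ is a $1$-complement with a corner at each node. Indeed, at a node the pair $(S,C)$ is formally isomorphic to the toric pair $(\{uv=w^n\},\{w=0\})$ for some $n\geq1$.

The next lemma is a form of inversion of adjunction. We include a proof valid in all characteristics.

\begin{lem}\label{lem:ioa}
Let $Q$ be a point on a smooth surface, $E$ a curve smooth at $Q$, and $\Omega$ an effective $\Q$-divisor not containing $E$. Suppose that $0\leq b\leq1$ and $m:=(\Omega\cdot E)_Q\leq1$. Then every divisor with centre $Q$ has coefficient at most one with respect to $bE+\Omega$. The coefficient is less than one unless $b=m=1$.

In particular, an effective $\Q$-divisor with a corner at a smooth point has multiplicity greater than one there.
\end{lem}

\begin{proof}
We use induction on the number of blow-ups needed to obtain the divisor. Put $\mu=\mult_Q\Omega\leq m$ and blow up $Q$. The exceptional curve $G$ has coefficient $b+\mu-1$, which we may increase to $g=\max\{b+\mu-1,0\}$. Then $g\leq\mu$, and $g=1$ only if $b=m=1$.

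Denote strict transforms by primes. At $G\cap E'$, the local intersection number of $gG+\Omega'$ with $E'$ is $g+m-\mu\leq m$. At any other point of $G$, that of $\Omega'$ with $G$ is at most $\mu\leq1$. The induction hypothesis applies with the curve $E'$ in the first case and with $G$ in the second.

For the last statement, take $b=0$ and a general smooth curve $E$ through the point.
\end{proof}

\subsection{Du Val del Pezzo surfaces}\label{subsec:dP}

We recall some facts from \cite{Dem,HW}. The surface $Y$ has finitely many negative curves. They are $(-1)$-curves and $(-2)$-curves, and there are at most $9-d$ of the latter. If $d\geq2$, then $|-K_S|$ is base point free. If $d\geq3$, the anticanonical ring is generated in degree one, and for $d=3$ the surface is a cubic. If $d=2$, then
\begin{equation}\label{eq:two}
S=\{y^2+q(x_0,x_1,x_2)y=f(x_0,x_1,x_2)\}\subset\PP(1,1,1,2),
\end{equation}
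where we take $q=0$ if $p\neq2$. If $d=1$, then
\begin{equation}\label{eq:one}
S=\{y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\}\subset\PP(1,1,2,3),
\end{equation}
where $a_i$ is a form of degree $i$ in $s,t$, and we take $a_1=a_3=0$ if $p\neq2$.

Suppose that $d=1$. Each $C\in|-K_S|$ is an integral Weierstrass cubic. After blowing up the base point, $\sigma^*C$ becomes a fibre of an elliptic or quasi-elliptic fibration, so it has a Kodaira type (see \cite{Tat} and \cite[Chapter 4]{CDL}). The type is $I_n$ with $n\geq1$ if $C$ is nodal. If $C$ has a cusp at $P$, the type is determined by the singularity of $S$ at $P$:
\[
\begin{array}{c|ccccccc}
P&\text{smooth}&A_1&A_2&D_{n+4}&E_6&E_7&E_8\\ \hline
\sigma^*C&II&III&IV&I_n^*&IV^*&III^*&II^*
\end{array}
\]

We recognize the type of a Du Val point from a local equation as in \cite[\S24]{Lip}. It is an $A$-point if and only if the quadratic part is not a square. If the quadratic part is $z^2$, then the cubic part modulo $z$ is a nonzero binary cubic. The point is a $D$-point if this cubic has a simple root, and an $E$-point if it is a cube.

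Let $d\geq2$, and let $P\in S$ be a smooth point. Write $Y_P$ for the blow-up of $Y$ at $P$. The members of $|-K_S|$ through $P$ have a finite base locus, so $-K_{Y_P}$ is nef and big. We denote by $S_P$ the anticanonical model of $Y_P$, a Du Val del Pezzo surface of degree $d-1$.

\begin{lem}\label{lem:blowup}
Let $d\geq2$, and let $P\in S$ be a smooth point.
\begin{enumerate}
\item If $S_P$ has an $n$-complement which has a corner (resp.\ is not klt), then so does $S$.
\item If a complement of $S$ has a corner at $P$, then $\coreg(S_P)=0$.
\item The $(-2)$-curves on $Y_P$ are those of $Y$, the strict transforms of the $(-1)$-curves through $P$, and at most one further curve. The last one occurs only if $d=2$, and it is disjoint from the other $(-2)$-curves.
\end{enumerate}
In particular, for general $P$ the surfaces $S$ and $S_P$ have the same singularities, except for a possible extra $A_1$-point on $S_P$ when $d=2$.
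\end{lem}

\begin{proof}
(1): Pull the complement back to $Y_P$ and push it forward to $S$. Both operations are crepant.

(2): By Lemma \ref{lem:ioa}, the log pullback to $Y_P$ is effective. Its image on $S_P$ is a complement with a corner.

(3): Suppose that a curve $L\subset Y$ of multiplicity $m\geq1$ at $P$ becomes a $(-2)$-curve. Then $-K_Y\cdot L=m$ and $L^2=m^2-2$. The Hodge index theorem gives $d(m^2-2)\leq m^2$. So either $m=1$ and $L$ is a $(-1)$-curve, or $m=d=2$ and $L\sim-K_Y$. A strict transform of the second kind is orthogonal to the $(-2)$-curves of $Y$. It has intersection number $-1$ with one of the first kind, so the two kinds cannot occur together.
\end{proof}

\begin{lem}\label{lem:conic}
Let $N$ be a divisor on $Y$ with $N^2=0$ and $-K_Y\cdot N=2$ which is non-negative on all negative curves. Then $|N|$ is a base point free pencil whose general member is a smooth rational curve.
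\end{lem}

\begin{proof}
Riemann--Roch gives $h^0(N)\geq2$. Hence $N$ is effective, and therefore nef. Let $M$ and $\Phi$ be the moving and fixed parts of $|N|$. From $N^2=0$ we get $M^2=M\cdot\Phi=\Phi^2=0$. A nonzero effective divisor of square zero has positive even anticanonical degree. So $\Phi=0$, and $N$ is a single fibre of the fibration defined by $|M|$. A general fibre is integral \cite[Corollary 7.3]{Bad} and has arithmetic genus zero.
\end{proof}

\subsection{Frobenius splitting}\label{subsec:F}

Let $p>0$. By duality, the trace of Frobenius gives a $p^{-1}$-linear map
\[
\tau\colon H^0(S,-(p-1)K_S)\longrightarrow H^0(S,\sO_S)=k,
\]
and $S$ is $F$-split if and only if $\tau\neq0$ (see \cite{MR} and \cite[\S1.3]{BK}). The map is defined on rational sections, so it can be computed on any birational model. In particular, the map $\tau$ of $S_P$ is a restriction of that of $S$.

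We call $C\in|-K_S|$ \emph{ordinary} if Frobenius is nonzero on $H^1(C,\sO_C)$. Since $H^1(C,\sO_C)\cong H^2(S,\sO_S(-C))$, the member $\{h=0\}$ is ordinary if and only if $\tau(h^{p-1})\neq0$. For the surface \eqref{eq:one} with $p=2$ (resp.\ $p=3$), the ordinary members are those on which $a_1$ (resp.\ $a_2$) does not vanish, and a singular member is ordinary exactly when it is nodal.

We also use Fedder's criterion \cite{Fed,Smi}. If the anticanonical ring is a hypersurface $k[z_0,\dots,z_3]/(\Phi)$, then $S$ is $F$-split if and only if $\Phi^{p-1}\notin(z_0^p,\dots,z_3^p)$.

\section{Local obstructions to corners}\label{sec:local}

We first treat the configurations of curves which occur in fibres of types $III$ and $IV$.

\begin{lem}\label{lem:config}
Let $B=\sum_{i=1}^rc_iC_i+\Omega$ be a log canonical boundary on a smooth surface, with $c_i\geq0$ and $\Omega\geq0$. Suppose that the curves $C_i$ pass through $Q$, are smooth there, and are not components of $\Omega$. Then $B$ has no corner at $Q$ in either of the following cases.
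\begin{enumerate}
\item $r=3$, the $C_i$ are pairwise transversal at $Q$, and $c_i+\mult_Q\Omega<1$ for all $i$.
\item $r=2$, $(C_1\cdot C_2)_Q=2$, and $\nu:=\min_i(\Omega\cdot C_i)_Q$ satisfies $\nu<1$ and $c_i+\nu/2<1$ for $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu=\mult_Q\Omega$ and blow up $Q$. The exceptional curve $G$ has coefficient $g=\sum c_i+\mu-1\leq1$. By Lemma \ref{lem:ioa}, we may assume that $g>0$.

(1): At each point of $G$, the rest of the boundary meets $G$ with multiplicity at most $\max_ic_i+\mu<1$. Lemma \ref{lem:ioa} shows that there is no corner on $G$.

(2): The curve $G$ and the strict transforms of $C_1$ and $C_2$ meet pairwise transversally at one point $Q'$. There is no corner on $G\setminus\{Q'\}$, because $\mu\leq\nu<1$. Let $\mu'$ be the multiplicity at $Q'$ of the strict transform of $\Omega$. Then $\mu'\leq\mu$ and $\mu+\mu'\leq\nu$, so $c_i+\mu'<1$. Log canonicity at $Q'$ gives $c_1+c_2+g+\mu'\leq2$. Substituting $c_1+c_2=g+1-\mu$, we obtain
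\[
2(g+\mu')\leq1+\mu+\mu'\leq1+\nu<2.
\]
Thus (1) applies at $Q'$.
\end{proof}

In characteristic zero, the next lemma follows from the fact that $E$-points are exceptional singularities in the sense of \cite{Sho}.

\begin{lem}\label{lem:E}
A log canonical pair $(S,\Delta)$ has no corner at an $E$-point $P$.
\end{lem}

\begin{proof}
We may assume that $P$ lies on $\Delta$. Put $B=\sigma^*\Delta$. The exceptional divisor over $P$ consists of a central curve $E_0$ and three arms. One arm has length one, and the other two have length at least two. Let $b_0\in(0,1]$ be the coefficient of $E_0$ in $B$.

Consider an arm $E_1,\dots,E_r$, numbered from the centre, with coefficients $b_1,\dots,b_r$, and put $b_{r+1}=0$. Since $B\cdot E_i=0$, we have
\[
(B-b_iE_i)\cdot E_i=2b_i\qquad(0\leq i\leq r).
\]
Hence $2b_i\geq b_{i-1}+b_{i+1}$ for $1\leq i\leq r$. This concavity gives $b_1\geq rb_0/(r+1)$.

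A point $Q\in E_0$ lies on at most one arm. Subtracting the contributions of two other arms, we find
\[
((B-b_0E_0)\cdot E_0)_Q\leq2b_0-\tfrac12b_0-\tfrac23b_0=\tfrac56b_0<1.
\]
In particular $b_1<b_0$ on each arm, and concavity gives $b_i<b_{i-1}$ for all $i\geq1$. For $Q\in E_i\setminus E_{i-1}$ we then have
\[
((B-b_iE_i)\cdot E_i)_Q\leq2b_i-b_{i-1}<1.
\]
By Lemma \ref{lem:ioa}, $B$ has no corner over $P$.
\end{proof}

\section{Complements from singular points}\label{sec:constr}

Both constructions in this section use a pencil of conics attached to a singular point. For $D_n$-points with $n\geq5$ in characteristic zero, a different complement is given in \cite[Lemma 3.6]{LT}.

\begin{prop}\label{prop:D}
If $S$ has a $D$-point, then it has a $2$-complement with a corner.
\end{prop}

\begin{proof}
By Lemma \ref{lem:blowup}, we may blow up general points and assume that $d=1$. Let $C\in|-K_S|$ pass through the $D$-point. Write $\sigma^*C=C_0+Z$, where the strict transform $C_0$ is a $(-1)$-curve and $Z$ is exceptional. This divisor has type $I_n^*$. So $C_0$ meets exactly one component $E_2$ of $Z$, which has multiplicity two, and $E_2$ meets a component $E_1$ of $Z$ of multiplicity one. Put
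\[
N=-K_Y+C_0-E_1.
\]
Then $N^2=0$, $-K_Y\cdot N=2$ and $N\cdot E_1=2$. The class $N$ is orthogonal to $C_0$ and to all $(-2)$-curves other than $E_1$. For a $(-1)$-curve $L\neq C_0$ we have $E_1\cdot L\leq\sigma^*C\cdot L=1$, so $N\cdot L\geq0$. By Lemma \ref{lem:conic}, we may take $N$ to be a smooth rational curve. It meets $Z$ only in $E_1\setminus E_2$.

Now set
\[
B=\tfrac12(Z+E_1+N).
\]
We have $2B\sim-2K_Y$, and all coefficients of $B$ are at most one. The support has simple normal crossings away from $N\cap E_1$. At the points of $N\cap E_1$, the pair is log canonical by Lemma \ref{lem:ioa}, since $\frac12N\cdot E_1=1$. Both $E_1$ and $E_2$ have coefficient one. Therefore $\sigma_*B$ is a $2$-complement with a corner.
\end{proof}

\begin{eg}\label{eg:D4}
Let $k=\C$ and $S=\{y^2=x^3+t^3(s^3+t^3)\}$. The singular fibres are $I_0^*+3II$, and the only singular point of $S$ is the $D_4$-point $P=\{t=x=y=0\}$. The member $D=\{x=t^2-st\}$ of $|-2K_S|$ is the curve
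\[
y^2=t^4(3s^2-3st+2t^2).
\]
It is smooth away from $P$. At $P$ it has two smooth branches, and on both of them $t/s$ is a uniformizer and $x/st$ tends to $-1$. So its strict transform $N$ meets the exceptional divisor twice, both times on the same end curve $E_1$. If $E_2$ is the central curve and $E_3,E_4$ are the other ends, then
\[
\sigma^*D=N+2E_1+2E_2+E_3+E_4.
\]
Thus $\frac12D$ is a complement with a corner, and $\coreg(S)=0$.
\end{eg}

\begin{prop}\label{prop:A}
If $d\geq2$ and $S$ has an $A$-point, then it has a $2$-complement with a corner.
\end{prop}

\begin{proof}
By Lemma \ref{lem:blowup}, we may assume that $d=2$. Let $Z$ be the reduced exceptional chain over the $A$-point, and put $N=-K_Y-Z$. Then $N^2=0$, $-K_Y\cdot N=N\cdot Z=2$, and $N$ is non-negative on the $(-2)$-curves. For a $(-1)$-curve $L$, the class $L+\frac12K_Y$ has square $-\frac32$ and lies in the negative definite space $K_Y^\perp$. The Cauchy--Schwarz inequality gives $(Z\cdot L)^2\leq3$, so $N\cdot L\geq0$. Hence Lemma \ref{lem:conic} applies.

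Let $N_1,N_2\in|N|$ be general. If $N_1$ meets $Z$ in two distinct points, then $Z+N_1$ is a $1$-complement of $Y$ with a corner. Otherwise $Z$ is irreducible, and $N_1$ and $N_2$ are tangent to it at different points. By Lemma \ref{lem:ioa}, $Z+\frac12(N_1+N_2)$ is a $2$-complement. The two blow-ups which separate $N_1$ from $Z$ give curves of coefficients $\frac12$ and $1$. The second meets the strict transform of $Z$, which gives a corner. In both cases we push the complement forward to $S$.
\end{proof}

\section{Surfaces of degree one}\label{sec:one}

We now bound all complements at once. As in computations of global log canonical thresholds \cite{Che}, we split off the anticanonical curve through the point under consideration.

\begin{prop}\label{prop:one}
Suppose that $d=1$, that $S$ has no $D$-point, and that $|-K_S|$ has no nodal member. Then no complement of $S$ has a corner.
\end{prop}

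\begin{proof}
Let $\Delta$ be a complement and $P\in S$ a closed point. Choose $C\in|-K_S|$ through $P$, and write $\Delta=\lambda C+\Delta'$, where $\Delta'$ does not contain $C$. Then
\[
\Delta'\cdot C=1-\lambda.
\]
If $C$ is smooth at $P$, then so is $S$. In this case Lemma \ref{lem:ioa} excludes a corner, since $\lambda$ and $1-\lambda$ are not both equal to one. By Lemma \ref{lem:E}, it remains to treat the case where $P$ is a cusp of $C$ and $\sigma^*C$ has type $II$, $III$ or $IV$. Then $(S,C)$ is not log canonical, so $\lambda<1$.

\smallskip
\noindent\textbf{Case 1}: type $II$. Here $\mu:=\mult_P\Delta'\leq(1-\lambda)/2$. Blow up $P$. The exceptional curve $G$ has coefficient $g=2\lambda+\mu-1$, and we may assume that $g>0$. The strict transform of $C$ is smooth and meets $G$ at one point $Q$, with multiplicity two. There is no corner on $G\setminus\{Q\}$ because $\mu<1$. At $Q$, Lemma \ref{lem:config}(2) applies with $\nu\leq\mu$, since $\lambda+\mu/2<1$ and
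\[
g+\frac\mu2\leq2\lambda-1+\frac34(1-\lambda)=\frac{5\lambda-1}{4}<1.
\]

In the two remaining cases, write $\sigma^*C=C_0+\sum_{i\geq1}C_i$, where $C_0$ is the strict transform of $C$. Let $Q$ be the common point of these curves. Write
\[
\sigma^*\Delta=\lambda C_0+\sum_{i\geq1}b_iC_i+\Omega,\qquad m_i=\Omega\cdot C_i,
\]
where $\Omega$ is the strict transform of $\Delta'$. Then $\sum_{i\geq0}m_i=1-\lambda$. The equations $\sigma^*\Delta\cdot C_i=0$ for $i\geq1$ determine the $b_i$.

\smallskip
\noindent\textbf{Case 2}: type $III$. We have $b_1=\lambda+m_1/2<1$ and $m_1\leq1$. So there is no corner on $C_1\setminus\{Q\}$ by Lemma \ref{lem:ioa}. At $Q$, Lemma \ref{lem:config}(2) applies, because $\nu\leq\min\{m_0,m_1\}\leq\frac12$ and
\[
\lambda+\frac\nu2\leq b_1+\frac\nu2\leq\lambda+\frac{m_0+m_1}{2}<1.
\]

\noindent\textbf{Case 3}: type $IV$. We have $b_1=\lambda+(2m_1+m_2)/3<1$ and $b_2=\lambda+(m_1+2m_2)/3<1$. As before, there is no corner on $(C_1\cup C_2)\setminus\{Q\}$. Put $\mu=\mult_Q\Omega$. Since $\mu\leq m_i$ for all $i$,
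\[
\lambda+\mu\leq b_1+\mu\leq\lambda+\frac{2m_1+m_2}{3}+\frac{2m_0+m_2}{3}=\lambda+\frac23(1-\lambda)<1.
\]
By symmetry $b_2+\mu<1$. Lemma \ref{lem:config}(1) excludes a corner at $Q$.
\end{proof}

In characteristics two and three, the hypotheses of Proposition \ref{prop:one} force every anticanonical curve to be non-ordinary.

\begin{lem}\label{lem:hasse}
Suppose that $p\in\{2,3\}$ and $d=1$. If $|-K_S|$ has an ordinary member but no nodal member, then $S$ has a $D$-point.
\end{lem}

\begin{proof}
Let $\delta$ be the discriminant of \eqref{eq:one}, a form of degree $12$. We use twice that the equation of $S$ must involve $s$. Otherwise $S$ would be a cone over a curve of arithmetic genus one, which is not Du Val.

\smallskip
\noindent\textbf{Case 1}: $p=3$. We have $a_2\neq0$, and every zero of
\[
\delta=a_2^2a_4^2-a_2^3a_6-a_4^3
\]
is a zero of $a_2$. We may assume that $a_2=t^2$ or $a_2=st$.

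If $a_2=t^2$, then $\delta=ct^{12}$ with $c\in k^*$, which forces $t^2\mid a_4$. Replacing $x$ by $x+a_4/t^2$ makes $a_4=0$. Then $a_6=-ct^6$, and the equation does not involve $s$, a contradiction.

Hence $a_2=st$ and $\delta$ is a monomial. By symmetry we may assume that $t^6\mid\delta$. Move the cusp of $\{t=0\}$ to $x=0$, so that $t$ divides $a_4$ and $a_6$. If $t^2\nmid a_4$, then $\delta$ vanishes to order exactly three at $t=0$. So $t^2\mid a_4$, and then $t^3\mid a_6$. In the chart $s=1$, the right hand side of \eqref{eq:one} begins with a cubic $x^3+tx^2+\alpha t^2x+\beta t^3$. This is not a cube in characteristic three, so the origin is a $D$-point.

\smallskip
\noindent\textbf{Case 2}: $p=2$. We may assume that $a_1=t$, and then $\delta=ct^{12}$ with $c\in k^*$. The member $\{t=0\}$ is singular, so $t\mid a_3$. Replacing $x$ by $x+a_3/t$ makes $a_3=0$. Now $\delta=t^4(t^2a_6+a_4^2)$, so $t\mid a_4$. Replacing $y$ by $y+a_4/t$ makes $a_4=0$, and then $a_6=ct^6$. After adding a multiple of $sx$ to $y$, the equation becomes
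\[
y^2+txy=x^3+(\alpha st+\beta t^2)x^2+ct^6.
\]
It involves $s$, so $\alpha\neq0$. In the chart $s=1$, the cubic part modulo $y$ is $x^2(x+\alpha t)$. So the origin is a $D$-point.
\end{proof}

\section{Nodal anticanonical curves and Frobenius splitting}\label{sec:F}

The first case of the following proof is the argument of \cite[Lemma 3.1]{LT}. It breaks down in characteristic three, where every tangent line of the branch curve can be inflectional, and in characteristic two.

\begin{prop}\label{prop:nodal}
Let $d\geq2$. Suppose that $p\notin\{2,3\}$, or that $|-K_S|$ has an ordinary member. Then $S$ has a $1$-complement with a corner.
\end{prop}

\begin{proof}
The ordinary members form an open subset of $|-K_S|$. If it is non-empty, then a general point $P$ lies on an ordinary member, and so $|-K_{S_P}|$ has an ordinary member by \S\ref{subsec:F}. By Lemma \ref{lem:blowup}, we may therefore assume that $d=2$. We use the equation \eqref{eq:two}.

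For $p\neq2$, let $R=\{f=0\}\subset\PP^2$. This quartic is reduced and has no point of multiplicity four. Suppose that the restriction of $f$ to a line has a root of multiplicity exactly two. Then it has no root of higher multiplicity, so the preimage of the line is nodal. Such a line exists if $R$ has a node, or if the general tangent line of some component of $R$ has contact order two.

\smallskip
\noindent\textbf{Case 1}: $p\notin\{2,3\}$. If $R$ is a union of lines, then it has a node. Otherwise, write a non-linear component near a general point as a formal graph $v=\varphi(u)$ in affine coordinates. If $\varphi''$ vanished identically, then the tangent line would have contact order at least five, since $4!$ is invertible. This contradicts B\'ezout's theorem. So the general contact order is two.

\smallskip
Now let $p\in\{2,3\}$, and let $P\in S$ be general. If $|-K_{S_P}|$ has a nodal member, we are done by Lemma \ref{lem:blowup}(1). Otherwise $S_P$ has a $D$-point by Lemma \ref{lem:hasse}, and so does $S$ by Lemma \ref{lem:blowup}(3). We may assume that this point lies over $O=[0:0:1]$. Its tangent cone is a double plane. Hence, after adding a quadratic form to $y$ if $p=2$, we have
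\[
q\in k[x_0,x_1],\qquad f=x_2g_3(x_0,x_1)+g_4(x_0,x_1),
\]
where $g_3$ is a nonzero cubic with a simple linear factor $l$.

\smallskip
\noindent\textbf{Case 2}: $p=3$. If $l\mid f$, then the line $\{l=0\}$ meets the cubic $\{f/l=0\}$ with multiplicity two at $O$. The third intersection point is a node of $R$.

If $l\nmid f$, then the line meets $R$ with multiplicity four at $O$. The branches of $R$ not tangent to it contribute two. So the smooth branch tangent to it has contact order exactly two. The same then holds at a general point of the component containing this branch.

\smallskip
\noindent\textbf{Case 3}: $p=2$. The surface is $F$-split, so $q$ is not a square by Fedder's criterion. We may assume that $q=x_0x_1$. Write $g_3=\sum_i\gamma_ix_0^ix_1^{3-i}$. Exchanging $x_0$ and $x_1$ if necessary, we have $(\gamma_0,\gamma_1)\neq(0,0)$. In the chart $x_1=1$, the member $\{x_2=\alpha x_0+\beta x_1\}$ has the equation
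\[
y^2+x_0y=c_0+c_1x_0+\cdots,
\]
where $c_0-\beta\gamma_0$ and $c_1-\alpha\gamma_0-\beta\gamma_1$ do not depend on $(\alpha,\beta)$. It is singular over $x_0=0$ if $c_0+c_1^2=0$. The left hand side is a non-constant polynomial in $(\alpha,\beta)$, so some such member is singular. Its singular points lie over the zeros of $q$ on the line. These zeros are simple, so the singular points are nodes.
\end{proof}

The first part of the next lemma is the splitting criterion of Mehta and Ramanathan \cite{MR}.

\begin{lem}\label{lem:split}
Let $p>0$.
\begin{enumerate}
\item If $S$ has a $(p-1)$-complement with a corner, then $S$ is $F$-split.
\item If $p\in\{2,3\}$, $d\geq2$ and $S$ is $F$-split, then $|-K_S|$ has an ordinary member.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $\Delta$ be the complement, and let $h\in H^0(S,-(p-1)K_S)$ have divisor $(p-1)\Delta$. On a log resolution, take a point where two lc places meet, and local equations $u,v$ for them. Near this point,
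\[
h=\varepsilon\,(uv)^{p-1}(du\wedge dv)^{1-p}
\]
for a unit $\varepsilon$. The constant function $\tau(h)$ takes the value $\varepsilon(0)^{1/p}\neq0$ there.

(2): For $p=2$ this is immediate from \S\ref{subsec:F}. Let $p=3$, and suppose that no member is ordinary. Then $\tau$ vanishes on the squares of the sections of $-K_S$, and hence on the image of $\operatorname{Sym}^2H^0(S,-K_S)$. For $d\geq3$ this image is all of $H^0(S,-2K_S)$. For $d=2$ it is complementary to the line spanned by $y$. The covering involution preserves $\tau$ and sends $y$ to $-y$, so $\tau(y)=0$. In both cases $\tau=0$, a contradiction.
\end{proof}

We also need equations for some of the surfaces which are not $F$-split.

\begin{lem}\label{lem:list}
Let $p\in\{2,3\}$. The surfaces in cases \textup{(2)--(4)} of Theorem \ref{thm:main} are exactly the Du Val del Pezzo surfaces which are not $F$-split, have no $A$- or $D$-point, and either have degree two or are singular of degree three.
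\end{lem}

\begin{proof}
Let $d=2$. For $p=2$, Fedder's criterion says that $S$ is not $F$-split if and only if $q\in(x_0^2,x_1^2,x_2^2)$, that is, $q$ is a square. This gives case (3).

For $p=3$, we have $(y^2-f)^2=y^4+y^2f+f^2$, and $f^2\in(x_0^3,x_1^3,x_2^3)$ for degree reasons. So $S$ is not $F$-split if and only if $f\in(x_0^3,x_1^3,x_2^3)$. This ideal is preserved by linear changes of coordinates. If such a surface is singular over $[0:0:1]$, then $f=x_2(\alpha x_0^3+\beta x_1^3)+g_4(x_0,x_1)$, and the singular point is an $E$-point. This gives case (2).

Let $d=3$, and suppose that $[0:0:0:1]$ is an $E$-point. By \S\ref{subsec:dP}, the equation can be written as $x_2^2x_3+x_0^3+x_2g$ for a quadratic form $g$ in $x_0,x_1,x_2$. Changing $x_3$, we may assume that $g\in k[x_0,x_1]$. The coefficient of $x_1^2$ in $g$ is nonzero, since otherwise $S$ is singular along $\{x_0=x_2=0\}$. Thus the equation is
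\[
x_0^3+x_2(x_1^2+\alpha x_0x_1+\beta x_0^2)+x_2^2x_3=0.
\]
By adding a multiple of $x_0$ to $x_1$, we may assume that $\beta=0$ if $p=2$, and that $\alpha=0$ if $p=3$. Fedder's criterion now shows that $S$ is not $F$-split if and only if $\alpha=\beta=0$. This is the cubic of case (4), whose only singular point is of type $E_6$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We begin by excluding coregularity two.

\begin{lem}\label{lem:atmostone}
Every Du Val del Pezzo surface has a complement which is not klt.
\end{lem}

\begin{proof}
By Lemma \ref{lem:blowup}(1), we may assume that $d=1$. A smooth or nodal member of $|-K_S|$ is such a complement. If there is none, take two general members $C$ and $C'$. They are cuspidal curves in the smooth locus, and they meet transversally at the base point. A cusp has log canonical threshold $\frac56$, so $\frac56C+\frac16C'$ is a complement which is not klt.
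\end{proof}

\begin{prop}\label{prop:exceptions}
In cases \textup{(2)--(4)} of Theorem \ref{thm:main}, no complement of $S$ has a corner.
\end{prop}

\begin{proof}
By Lemma \ref{lem:list}, $S$ is not $F$-split and all its singular points are $E$-points. Suppose that a complement has a corner at $P$. Then $P$ is a smooth point by Lemma \ref{lem:E}, and $\coreg(S_P)=0$ by Lemma \ref{lem:blowup}(2). The surface $S_P$ is not $F$-split by \S\ref{subsec:F}.

\smallskip
\noindent\textbf{Case 1}: $d=2$. By Lemma \ref{lem:split}(1), $|-K_{S_P}|$ has no nodal member. So $S_P$ has a $D$-point by Proposition \ref{prop:one}.

If $S$ is singular, then $S_P$ also has an $E$-point, because a connected Dynkin diagram containing $E_6$ is of type $E$. Thus $Y_P$ has at least ten $(-2)$-curves, which is impossible.

If $S$ is smooth, then by Lemma \ref{lem:blowup}(3) the curves over the $D$-point are strict transforms of $(-1)$-curves through $P$. The strict transforms of two such curves $L$ and $L'$ meet only if $L\cdot L'\geq2$. In that case $L+L'\sim-K_S$ by the Hodge index theorem. So each of these strict transforms meets at most one other. This is impossible in a diagram of type $D$.

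\smallskip
\noindent\textbf{Case 2}: $d=3$. By Case 1 and Lemma \ref{lem:list}, $S_P$ must have an $A$- or $D$-point. On the other hand, $S$ has Picard rank one, so every $(-1)$-curve on $Y$ meets the $E_6$-configuration. By Lemma \ref{lem:blowup}(3), the $(-2)$-curves on $Y_P$ form a connected configuration containing $E_6$. So the only singular point of $S_P$ is an $E$-point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (1)--(4), we have $\coreg(S)=1$ by Lemma \ref{lem:atmostone} and Propositions \ref{prop:one} and \ref{prop:exceptions}.

Conversely, suppose that $S$ has no $2$-complement with a corner. Then $|-K_S|$ has no nodal member, and $S$ has no $D$-point by Proposition \ref{prop:D}. If $d=1$, we are in case (1).

Let $d\geq2$. By Proposition \ref{prop:A}, $S$ has no $A$-point. By Proposition \ref{prop:nodal} and Lemma \ref{lem:split}(2), we have $p\in\{2,3\}$ and $S$ is not $F$-split.

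Suppose that $S$ is smooth and $d\geq3$. Blow up general points to obtain a smooth cubic, and then blow up a point lying on exactly one line. The anticanonical model has degree two and an $A_1$-point. This contradicts Proposition \ref{prop:A} and Lemma \ref{lem:blowup}(1).

Hence either $d=2$, or $S$ has an $E$-point and therefore $d\leq3$. By Lemma \ref{lem:list}, we are in one of the cases (2)--(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
A $1$-complement is a $(p-1)$-complement, so (1) follows from Proposition \ref{prop:nodal} and Lemma \ref{lem:split}. For (2), it remains to show that $\coreg(S)=0$ implies $F$-splitting. By Theorem \ref{thm:main}, there is a $2$-complement with a corner. Since $p$ is odd, it is a $(p-1)$-complement, and Lemma \ref{lem:split}(1) applies.
\end{proof}

We conclude by making the exceptional cases more explicit.

\begin{cor}\label{cor:eq}
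Let $d=1$.
\begin{enumerate}
\item If $p\notin\{2,3\}$, then $\coreg(S)=1$ if and only if $S$ can be written as $\{y^2=x^3+a_6\}$, where $a_6$ has no root of multiplicity exactly three, or as $\{y^2=x^3+a_4x\}$, where $a_4$ has no root of multiplicity exactly two.
\item If $p=3$ (resp.\ $p=2$), then $\coreg(S)=1$ if and only if $S$ has no $D$-point and $a_2=0$ (resp.\ $a_1=0$) in \eqref{eq:one}.
\end{enumerate}
\end{cor}

\begin{proof}
(1): By Theorem \ref{thm:main}, $\coreg(S)=1$ if and only if every singular fibre has type $II$, $III$, $IV$, $IV^*$, $III^*$ or $II^*$. At such a fibre the $j$-function takes the value $0$ or $1728$. So $j$ has no pole, and it is constant with one of these values. This gives the two equations. For them, all singular members are cuspidal, and the $D$-points correspond exactly to the excluded roots.

(2): This follows from Theorem \ref{thm:main} and Lemma \ref{lem:hasse}, since nodal members are ordinary.
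\end{proof}

\begin{eg}\label{eg:small}
Let $p=3$. By the classification of $q$-bic forms \cite{Chg}, case (2) of Theorem \ref{thm:main} consists of three surfaces. They are given by
\[
f=x_0^4+x_1^4+x_2^4,\qquad f=x_0^3x_1+x_2^4,\qquad f=x_0^3x_1+x_1^3x_2.
\]
The first is smooth, the second has an $E_6$-point, and the third has an $E_7$-point.

Let $p=2$. The surface $\{y^2+x_0^2y=x_1^3x_2+x_0x_2^3\}$ is smooth of degree two and has coregularity one. On the other hand, the Fermat cubic surface has coregularity zero by Theorem \ref{thm:main}, although it is not $F$-split by Fedder's criterion. By Theorem \ref{thm:main2}, none of its $1$-complements has a corner.
\end{eg}

\end{document}
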